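\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\kg}{\mathcal{KG}}

\begin{document}
\title{\bfseries Sharp asymptotics for monochromatic vertex coverings with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eugster and Mousset proved that, for $s<r$, every $r$-edge-coloured graph with $n$ vertices and independence number at most $\alpha$ can be covered by $O(n^{1/\chi})$ monochromatic paths with at most $s$ colours between them, where $\chi$ is the chromatic number of a Kneser hypergraph. They showed that the exponent is optimal and asked for the constant factor. For two-coloured complete graphs this is a problem of Erd\H{o}s and Gy\'arf\'as, which was solved recently.

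We show that for all $r>s$ and all $\alpha$, the worst case requires $(\gamma+o(1))n^{1/\chi}$ paths, where $\gamma$ is the value of an explicit finite-dimensional optimization problem and is an algebraic number. The same constant governs coverings by cycles and by connected $d$-regular graphs for every $d\geq 2$. For complete graphs and $s=r-1$ we prove the more precise estimate $n^{1/r}+O_r(1)$, for both paths and cycles.
\end{abstract}

\section{Introduction}

Let $\F$ be a family of graphs. A \emph{monochromatic $\F$-covering} of an edge-coloured graph $G$ is a collection of monochromatic copies of members of $\F$, not necessarily disjoint, whose union contains $V(G)$. We consider the family $\F_p$ of paths, the family $\F_c$ of cycles (including single vertices and edges), and, for $d\geq 2$, the family $\F_d$ consisting of the single vertex and all connected $d$-regular graphs. A single vertex uses no colour.

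Gerencs\'er and Gy\'arf\'as \cite{GG} observed that two monochromatic paths suffice to cover a two-coloured complete graph. Many extensions are known in which the number of pieces is independent of the size of the graph; see \cite{EGP} and the survey \cite{Gya}. The situation changes if some colours must remain unused. Following \cite{EM}, let $c_{r,s}(G,\F)$ be the least integer such that every $r$-colouring of the edges of $G$ has a monochromatic $\F$-covering of at most this size in which at most $s$ colours appear. Let $c_{r,s,\alpha}(n,\F)$ be its maximum over all $n$-vertex graphs with independence number at most $\alpha$.

Erd\H{o}s and Gy\'arf\'as \cite{EG} proved that $c_{2,1}(K_n,\F_p)\leq 2\sqrt n$ and conjectured that the factor $2$ can be removed. Eugster and Mousset \cite{EM} found the order of magnitude for all fixed $r>s$ and $\alpha$:
\begin{equation}\label{eq:EM}
c_{r,s,\alpha}(n,\F_p)=\Theta(n^{1/\chi}).
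\end{equation}
Here $\chi$ is the chromatic number of the Kneser hypergraph $\kg^{(\alpha+1)}(r,r-s)$, whose edges are the collections of $\alpha+1$ pairwise disjoint $(r-s)$-subsets of $[r]$. Its value is known \cite{AFL}; in particular $\chi=\max\{1,2+2s-r\}$ if $\alpha=1$, and $\chi=\lceil r/\alpha\rceil$ if $s=r-1$. They obtained the same order for cycles and, when $\alpha=1$, for regular graphs, and they asked for the constant factors.

For two-coloured complete graphs, the answer is now known for paths and cycles. Pokrovskiy, Versteegen, and Williams \cite{PVW} proved the Erd\H{o}s--Gy\'arf\'as conjecture for large $n$, and Chen and Chen extended this to all $n$ (see the account in \cite{LTY}). Liu, Teodomiro, and Yang \cite{LTY} showed that $c_{2,1}(K_n,\F_c)\leq\lceil\sqrt n\rceil$. To our knowledge, the constant has not been determined in any case with $r\geq3$ and $\chi\geq2$.

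\subsection{Our results}

Fix positive integers $r>s$ and $\alpha$, and let $\X=\binom{[r]}{r-s}$ be the family of possible sets of unused colours. We shall see that asymptotically extremal colourings can always be obtained by blowing up small objects of the following kind.

\begin{definition}[Pattern]
A \emph{pattern} is a finite graph $H$ with independence number at most $\alpha$ in which every edge and every vertex has a colour from $[r]$, every vertex $u$ has a \emph{level} $\ell(u)\in[\chi]$ and a \emph{weight} $w(u)>0$, and the weights on level $\chi$ add up to $1$.
\end{definition}

The vertex $u$ represents a monochromatic clique of size about $w(u)n^{\ell(u)/\chi}$. For $X\in\X$, call $u$ \emph{$X$-confined} if its own colour, and the colours of all edges $uv$ with $\ell(v)\geq\ell(u)$, belong to $X$. An \emph{$X$-component} is a connected component of the subgraph formed by the edges of one colour outside $X$. Given such a component $K$ and a function $y\geq0$ on the vertices, write
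\[ y_K(a)=\max\{y(b): ab\in E(K),\ \ell(b)=\ell(a)+1\}, \]
where $\max\emptyset=0$.

\begin{definition}[Feasible function]
A function $y\colon V(H)\to[0,\infty)$ is \emph{$X$-feasible} if it is supported on $X$-confined vertices, is at most $1$ on level $1$, and satisfies
\begin{equation}\label{eq:feas}
\sum_a w(a)y_K(a)\leq 1\qquad\text{for every $X$-component $K$.}
\end{equation}
Its \emph{value} is $\sum_u w(u)y(u)$.
\end{definition}

Let $\gamma=\gamma(r,s,\alpha)$ be the supremum of all $\lambda$ for which some pattern has, for every $X\in\X$, an $X$-feasible function of value at least $\lambda$. Our first result identifies this number as the constant in \eqref{eq:EM}.

\begin{theorem}[Asymptotic formula]\label{thm:main}
Let $r>s$ and $\alpha$ be positive integers, and let $\F$ be $\F_p$, $\F_c$, or $\F_d$ for some $d\geq2$. Then
\[ c_{r,s,\alpha}(n,\F)=(\gamma+o(1))\,n^{1/\chi}. \]
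In the definition of $\gamma$ it suffices to consider patterns with at most $2\big(2s\binom rs\big)^\chi$ vertices. Consequently, $\gamma$ is a positive algebraic number that can be computed from $r,s,\alpha$.
\end{theorem}

In the most direct generalization of the Erd\H{o}s--Gy\'arf\'as problem, the graph is complete and one colour is to be omitted. Here we reduce the error to an additive constant, and we can allow a different number of pieces for each omitted colour.

\begin{theorem}[One missing colour]\label{thm:sharp}
For every $r\geq2$ there is $C=C(r)$ such that the following holds. If $k_1,\dotsc,k_r>0$ and $k_1\dotsm k_r\geq n$, then for every $r$-colouring of the edges of $K_n$ there is $i\in[r]$ such that the vertices can be covered by at most $k_i+C$ monochromatic cycles, none of colour $i$. Moreover, for $n\geq r^r$,
\[ n^{1/r}+r-5\leq c_{r,r-1}(K_n,\F_p)\leq c_{r,r-1}(K_n,\F_c)\leq n^{1/r}+C. \]
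\end{theorem}

Thus the additive term cannot be independent of $r$. We do not determine its best value, and for $r=2$ the results of \cite{PVW,LTY} give more precise estimates for $c_{2,1}$.

We have no closed formula for $\gamma$ in general. Already for $s=\alpha=1$ and $r\geq3$, finding it amounts to the design problem of covering the edges of $K_n$ by $r$ cliques that are as small as possible (see \cite{ABCK}). The next statement gives a further family of exact values, and shows that $\gamma$ can exceed $1$ even for complete graphs.

\begin{proposition}[Values of $\gamma$]\label{prop:values}
If $r\geq 2$ and $\alpha$ divides $r$, then $\gamma(r,r-1,\alpha)=\alpha^{-\alpha/r}$. Furthermore, $\gamma(5,3,1)\geq(8/3)^{1/3}$.
\end{proposition}

Finally, \cite[Theorem 2]{EM} gives the bound $O(n^{1/\chi})+c_{r,r,\alpha}(n,\F)$ for every family of bounded degree that contains, for each $i$, a bipartite graph of order between $\eps i$ and $i$. It was left open there whether the word `bipartite' is needed. It is needed for complete graphs whenever $r\geq3$ and $\chi\geq2$.

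\begin{proposition}[Odd cycles]\label{prop:odd}
Let $\F$ consist of the single vertex and all odd cycles. If $r\geq3$ and $s<r$, then $c_{r,s}(K_n,\F)\geq\lfloor n/r\rfloor$, whereas $c_{r,r}(K_n,\F)=O(\log n)$.
\end{proposition}

Patterns generalize the layered colourings of \cite{EG,EM}. The upper bound in Theorem~\ref{thm:main} uses \L uczak's method of connected matchings \cite{Luc} on $\chi$ scales at once. The main difficulty is that the few vertices left uncovered on one scale may be as expensive as everything on the scale below; Claim~\ref{cl:robust} deals with this. The proof of Theorem~\ref{thm:sharp} does not use the regularity lemma. It borrows an absorption argument from \cite{EGP}, and the device of threading a cycle through common neighbours of consecutive vertices, which is also used in \cite{PVW,LTY}.

\subsection{Notation}

A monochromatic graph \emph{avoids} a colour, or a set of colours, if it has no edge of such a colour. We write $N=|\X|=\binom rs$ and $x_+=\max\{x,0\}$. A pair $(A,B)$ of disjoint vertex sets is \emph{$\rho$-regular} in a colour if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\rho|A|$ and $|B'|\geq\rho|B|$, the densities of that colour in $(A',B')$ and $(A,B)$ differ by at most $\rho$.

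\section{Proof of Theorem~\ref{thm:main}}

Throughout this section $k=n^{1/\chi}$. Since
\[ c_{r,s,\alpha}(n,\F_p)\leq c_{r,s,\alpha}(n,\F_c)\leq c_{r,s,\alpha}(n,\F_2), \]
it is enough to prove the lower bound for $\F_p$ and $\F_d$, and the upper bound for $\F_d$. Together these show that $c_{r,s,\alpha}(n,\F)/k\to\gamma$ in $[0,\infty]$, and then \eqref{eq:EM} gives $0<\gamma<\infty$.

\subsection{The lower bound}

Suppose that a pattern $H$ has feasible functions of value at least $\lambda$ for all $X\in\X$. Replace each vertex $u$ by a clique $V_u$ of the same colour with $(w(u)+o(1))k^{\ell(u)}$ vertices, and each edge by a complete bipartite graph of the same colour. We can arrange that the resulting graph has exactly $n$ vertices. Its independence number is at most $\alpha$.

Fix $X\in\X$ and the corresponding function $y$. Give each vertex of $V_u$ the mass $y(u)k^{1-\ell(u)}$, so that the total mass is at least $(\lambda-o(1))k$. It suffices to show that a monochromatic path or connected $d$-regular graph $F$ avoiding $X$ has mass at most $1+o(1)$. This is clear for a single vertex.

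Otherwise, suppose that $F$ has positive mass. All edges of $F$ between different cliques correspond to edges of one $X$-component $K$. If a vertex of $F$ has positive mass, then all its neighbours in $F$ lie on strictly lower levels. In particular its level is at least $2$ and its mass is $O(1/k)$. If $F$ is a path, let every vertex except the first pass its mass to its predecessor. If $F$ is $d$-regular, let every vertex share its mass equally among its neighbours. In both cases a vertex of $V_a$ receives at most $k^{-\ell(a)}(y_K(a)+O(1/k))$. By \eqref{eq:feas}, the mass of $F$ is at most $1+o(1)$.

\subsection{The upper bound}

Fix $d\geq2$, and call a monochromatic copy of a member of $\F_d$ a \emph{piece}. Let $\lambda>0$. Suppose that for infinitely many $n$ there is an $r$-coloured $n$-vertex graph $G=G_n$ with independence number at most $\alpha$ such that, for every $X\in\X$, more than $\lambda k$ pieces avoiding $X$ are needed to cover $G$. We must show that $\gamma\geq\lambda$. We pass to subsequences freely, and asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

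The large pieces that we construct will be \emph{necklaces}. To form one, take $h\geq2$ disjoint copies $(S_1,S_2),\dotsc,(S_{2h-1},S_{2h})$ of $K_{d,d}$ and vertices $v_j\in S_j$. Delete the edges $v_{2j-1}v_{2j}$ and add the edges $v_{2j}v_{2j+1}$, with indices modulo $2h$. The result is connected, bipartite and $d$-regular. We also need the following known fact (see \cite[Lemma 6]{EM} and \cite{KS}).

\begin{lemma}\label{lem:dense}
For all $\xi>0$ and $d$ there is $\delta>0$ such that, for large $m$, a bipartite graph of density at least $\xi$ with both parts of size $m$ contains all bipartite graphs of order at most $\delta m$ and maximum degree at most $d$.
\end{lemma}

\paragraph{Step 1: the sets that are hard to cover.}
For $X\in\X$, $i\in[\chi]$ and an integer $j\geq1$, let $M_{X,i,j}$ be the largest size of a vertex set that no piece avoiding $X$ meets in more than $k^i/j$ vertices. We may assume that all the ratios $M_{X,i,j}/k^i$ converge in $[0,\infty]$. Their limits do not increase with $j$; let $\mu_{X,i}$ be the infimum of these limits. By letting $j$ grow slowly with $n$, we obtain sets $U_{X,i}$ with $|U_{X,i}|/k^i\to\mu_{X,i}$ such that
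\begin{equation}\label{eq:thin}
\text{every piece avoiding $X$ meets $U_{X,i}$ in $o(k^i)$ vertices.}
\end{equation}
Note that $\mu_{X,\chi}\leq1$. Call $X$ \emph{bounded} if $\mu_{X,i}<\infty$ for all $i$.

\begin{claim}\label{cl:robust}
Let $X$ be bounded and $\eps>0$. There is $\eta\in(0,1]$ such that, for large $n$, the following holds. If a family of pieces avoiding $X$ covers all but at most $\eta k^i$ vertices of $U_{X,i}$ for each $i\in[\chi]$, then it has at least $(\lambda-\eps)k$ members.
\end{claim}

\begin{proof}
For every $i$ and every $\eta_i>0$ there is $\delta_i>0$ with the following property for large $n$: each set $S$ that is disjoint from $U_{X,i}$ and has size at least $\eta_ik^i$ meets some piece avoiding $X$ in at least $\delta_ik^i$ vertices. Indeed, choose $j$ with $\lim M_{X,i,j}/k^i<\mu_{X,i}+\eta_i$. Then $|S\cup U_{X,i}|>M_{X,i,j}$, so some piece avoiding $X$ has more than $k^i/j$ vertices in this union. By \eqref{eq:thin}, we can take $\delta_i=1/(2j)$.

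Put $\eta_1=\eps/(4\chi)$, define $\eta_{i+1}=\eta_1\delta_i$ recursively, and let $\eta=\min\{1,\eta_1,\dotsc,\eta_\chi\}$. Take a family as in the claim, and let $Z$ denote the current set of uncovered vertices of $G$. For $i=\chi,\dotsc,1$ in turn, add pieces given by the above property until $|Z\setminus U_{X,i}|<\eta_ik^i$. At that point $|Z|\leq2\eta_ik^i$.

Stage $\chi$ uses at most $1/\delta_\chi$ pieces. Each stage $i<\chi$ uses at most $2\eta_{i+1}k/\delta_i=2\eta_1k$ pieces. At the end we cover $Z$ by at most $2\eta_1k$ single vertices. We have thus covered $G$ after adding at most $2\chi\eta_1k+O(1)\leq\eps k$ pieces, and the claim follows.
\end{proof}

For each unbounded $X$, select one $i<\chi$ with $\mu_{X,i}=\infty$, and redefine $U_{X,j}=\emptyset$ for $j\neq i$. We now shrink the selected sets, working upwards. Put $W_0=1$. For $i=1,\dotsc,\chi-1$, replace each selected set $U_{X,i}$ by a subset of size $\lfloor\lambda W_{i-1}k^i\rfloor$, and then put
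\[ W_i=1+\sum_{X\in\X}\lim|U_{X,i}|/k^i. \]
Property \eqref{eq:thin} is preserved.

\paragraph{Step 2: levels and cells.}
Define the level of a vertex of $G$ as the least $i$ such that it belongs to some $U_{X,i}$, or as $\chi$ if there is no such $i$. Partition the vertices of level $i$ according to their membership in the sets $U_{X,i}$, $X\in\X$. We may assume that $|A|/k^i$ converges to some $\omega(A)<\infty$ for every class $A$. The classes with $\omega(A)>0$ are called \emph{cells}. Let $q$ be the number of cells and let $W=\sum_A\omega(A)$. The sum of $\omega(A)$ over level $i$ is at most $W_i$ for $i<\chi$, and equals $1$ for $i=\chi$.

An \emph{$X$-cell} is a cell of some level $i$ that is contained in $U_{X,i}$. Only $O(k^{i-1})$ vertices have level less than $i$, so all but $o(k^i)$ vertices of $U_{X,i}$ lie in $X$-cells of level $i$.

\begin{claim}\label{cl:sparse}
Let $A$ be an $X$-cell of level $i$, and let $B$ be a cell of level at least $i$, possibly equal to $A$. Then $o(|A||B|)$ edges between $A$ and $B$ have a colour outside $X$.
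\end{claim}

\begin{proof}
Otherwise, along a subsequence, one colour outside $X$ has density $\Omega(1)$ between $A$ and $B$. By averaging, the same holds for some disjoint sets $A'\subseteq A$ and $B'\subseteq B$ of equal size $\Omega(k^i)$. Lemma~\ref{lem:dense} gives a necklace of this colour with $\Omega(k^i)$ vertices in $A'$, contradicting \eqref{eq:thin}.
\end{proof}

\paragraph{Step 3: the reduced graphs.}
Fix $0<\eps<\lambda/2$, and let $\eta\in(0,1]$ be as in Claim~\ref{cl:robust} for all bounded $X$. Put $Y=1+2\lambda/\eta$ and $\theta=\eta/(8W)$. Choose an integer $m$, and then $\xi,\rho>0$, such that
\[ m\geq10N(s+1)(WY/\eps)^2,\qquad (qm)^2(3\rho+r\xi)\leq 1/10,\qquad \rho\leq\xi\theta/10. \]

We use Szemer\'edi's regularity lemma in its multicolour, multipartite form (see \cite{KS}). It divides each cell into $t$ \emph{clusters}, with sizes differing by at most one within the cell, so that all but at most $\rho t^2$ pairs of distinct clusters are $\rho$-regular in every colour. Here $t\geq1/\rho$ is bounded independently of $n$. (The different sizes of the cells do not affect the usual proof, provided that every cell receives the same total measure in the mean square density.)

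Denote the clusters by $V_u$. If $V_u\subseteq A$, let $\ell(u)$ be the level of $A$ and put $w(u)=\omega(A)/t$, so that $|V_u|=(w(u)+o(1))k^{\ell(u)}$. Call $u$ an \emph{$X$-cluster} if $A$ is an $X$-cell. Let $R_c$ be the graph on the clusters whose edges are the pairs that are $\rho$-regular and have density at least $\xi$ in colour $c$. We may assume that $t$ and the graphs $R_c$ do not depend on $n$.

\begin{claim}\label{cl:dual}
For every $X\in\X$ there is a function $y^X$ from the clusters to $[0,Y]$ that is supported on $X$-clusters, is at most $1$ on level $1$, satisfies \eqref{eq:feas} for all components $K$ of all graphs $R_c$ with $c\notin X$, and has $\sum_uw(u)y^X(u)\geq\lambda-\eps$.
\end{claim}

We prove this claim in Section~\ref{sec:dual}. Because of the irregular pairs, the reduced graphs need not form a pattern, and we obtain one by sampling.

\paragraph{Step 4: sampling a pattern.}
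For each cell $A$, repeat the following $m$ times independently: choose a uniformly random cluster in $A$, and then a uniformly random vertex of that cluster. Give this vertex the level of $A$, the weight $\omega(A)/m$, and a most frequent colour of the edges of $G[A]$. Let $H$ be the subgraph of $G$ induced by the chosen vertices. For large $n$, the following three events occur together with positive probability.

\begin{enumerate}[(i)]
\item \emph{The chosen vertices lie in different clusters, and every edge of $H$ of colour $c$ corresponds to an edge of $R_c$.}

For a given pair of choices, the failure probability is at most $1/t+2\rho+r\xi$. Hence the event fails with probability at most $1/10$.

\item \emph{For every $X$, all vertices chosen from $X$-cells are $X$-confined in $H$.}

By Tur\'an's theorem, a cell $A$ spans $\Omega(|A|^2)$ edges. So if $A$ is an $X$-cell, its most frequent colour is in $X$ by Claim~\ref{cl:sparse}. The same claim shows that the condition on the edges fails with probability $o(1)$.

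\item \emph{For each of the functions $\phi=y^X$ and $\phi=y^X_K$ from Claim~\ref{cl:dual}, the weighted sum of $\phi$ over the sample is within $\eps$ of $E_\phi=\sum_uw(u)\phi(u)$.} Here a vertex takes the value of its cluster.

This sum has mean $E_\phi$ and independent terms in $[0,WY/m]$, so its variance is at most $WYE_\phi/m$. The components of each $R_c$ are disjoint, so the numbers $E_\phi$ add up to at most $N(s+1)WY$. By Chebyshev's inequality, the event fails with probability at most $1/10$.
\end{enumerate}

Fix such an outcome. As an induced subgraph of $G$, the graph $H$ has independence number at most $\alpha$, so it is a pattern. By (i), each $X$-component of $H$ maps into a component of the corresponding $R_c$. By (ii) and (iii), the function $y^X/(1+\eps)$ is therefore $X$-feasible on $H$, with value at least $(\lambda-2\eps)/(1+\eps)$. Since $\eps$ was arbitrary, $\gamma\geq\lambda$.

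\subsection{Proof of Claim~\ref{cl:dual}}\label{sec:dual}

We first show how to turn walks in the reduced graphs into pieces.

\begin{claim}\label{cl:walks}
Let $n$ be large. Consider a list of closed walks, each lying in one of the graphs $R_c$, having even length at least $4$, and visiting each cluster $u$ at most $(1-\theta)|V_u|/d$ times. Let $\nu(u)$ be the total number of visits to $u$. Then there are necklaces in $G$, one for each walk and of its colour, that together cover at least $\min\{d\nu(u),(1-\theta)|V_u|\}$ vertices of each $V_u$.
\end{claim}

\begin{proof}
We construct the necklaces in turn. Call a vertex \emph{used} if it belongs to the necklace under construction, and \emph{covered} if it belongs to this or an earlier necklace. At any time, the \emph{pool} of $u$ is the set of uncovered vertices of $V_u$ if there are at least $\theta|V_u|$ of them. Otherwise it is the set of unused vertices of $V_u$. A pool always has at least $\theta|V_u|$ elements.

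Let $u_1\dots u_{2h}$ be the current walk; adjacency now refers to its colour. A vertex is \emph{typical} for the pool of an adjacent cluster if it is adjacent to at least a $\xi/2$ fraction of that pool. By regularity, at most a $\rho$ fraction of a cluster is not typical for a given such pool.

We choose $(S_1,S_2),(S_3,S_4),\dotsc$ in this order, taking $S_j$ inside a set $Q_j\subseteq V_{u_j}$ and $v_j\in S_j$ arbitrarily. The sets $Q_j$ are defined as follows.
\begin{itemize}
\item $Q_1$ consists of the vertices in the pool of $u_1$ that are typical for the pool of $u_{2h}$. Once $S_1,S_2$ are chosen, we reserve $\lceil\rho|V_{u_{2h}}|\rceil$ unused neighbours of $v_1$ from the latter set. They form $Q_{2h}$.
\item For even $j<2h$, the set $Q_j$ consists of the unreserved vertices in the current pool of $u_j$ that are typical for the current pool $P$ of $u_{j+1}$. Once $S_{j-1},S_j$ are chosen, $Q_{j+1}$ consists of the unused and unreserved neighbours of $v_j$ in $P$.
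\end{itemize}
Since $\rho\leq\xi\theta/10$, we always have $|Q_j|\geq\rho|V_{u_j}|$. Each pair $(Q_{2j-1},Q_{2j})$ thus has density at least $\xi/2$. It contains a $K_{d,d}$, by Lemma~\ref{lem:dense} applied to suitable subsets of equal size. This produces the necklace.

If at least $\theta|V_u|$ vertices of $V_u$ are uncovered at the very end, then all pools of $u$ consisted of uncovered vertices. In that case every visit to $u$ covered $d$ new vertices.
\end{proof}

Suppose first that $X$ is unbounded, and let $i$ be its selected level. Put $y^X=1/W_{i-1}$ on the $X$-clusters and $y^X=0$ elsewhere. Then $\sum_uw(u)y^X(u)=\lambda$. Only level $i-1$ can contribute to \eqref{eq:feas}, and its total weight is at most $W_{i-1}$. So this function is as required.

Now let $X$ be bounded. Let $\sigma$ be the total weight of the $X$-clusters on level $1$, and let $T$ be the set of $X$-clusters on higher levels. Below, $K$ ranges over the components of the graphs $R_c$ with $c\notin X$. Consider non-negative variables $x_K$, $z(b)$ for $b\in T$, and $f_K(a,b)$ for the edges $ab\in E(K)$ with $b\in T$ and $\ell(b)=\ell(a)+1$. Let $\Lambda$ be the minimum of $\sum_Kx_K+Y\sum_bz(b)$ subject to
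\[ z(b)+\sum_{K,a}f_K(a,b)\geq w(b)\quad(b\in T),\qquad \sum_bf_K(a,b)\leq x_Kw(a)\quad(a\in V(K)). \]

By linear programming duality, $\Lambda$ is the maximum of $\sum_{b\in T}w(b)y(b)$ over all $y\colon T\to[0,Y]$ for which there are numbers $\pi_K(a)\geq0$ satisfying $\sum_aw(a)\pi_K(a)\leq1$ for each $K$, and $\pi_K(a)\geq y(b)$ whenever $f_K(a,b)$ is defined. Extend an optimal $y$ by $1$ on the $X$-clusters of level $1$ and by $0$ elsewhere. The extension satisfies \eqref{eq:feas}, so it remains to prove that $\Lambda+\sigma\geq\lambda-\eps$.

We may assume that $\Lambda\leq\lambda$. Fix an optimal solution of the minimization problem; then $\sum_bz(b)\leq\lambda/Y\leq\eta/2$. For each $K$ that has an edge and has $x_K>0$, replace every edge $ab$ by $2p_K(ab)$ parallel edges, where
\[ p_K(ab)=2+\left\lfloor\frac{(1-2\theta)f_K(a,b)k^{\ell(a)}}{d\,x_K}\right\rfloor \]
if $f_K(a,b)$ is defined, and $p_K(ab)=2$ for the remaining edges. An Euler tour of this multigraph has even length at least $4$. The number of its visits to a cluster $u$ is at most
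\[ (1-2\theta)w(u)k^{\ell(u)}/d+O(k^{\ell(u)-1})\leq(1-\theta)|V_u|/d. \]
Take $\lceil x_Kk\rceil$ copies of this tour for each $K$. For $b\in T$ we then have
\[ d\nu(b)\geq(1-2\theta)(w(b)-z(b))k^{\ell(b)}. \]
The necklaces given by Claim~\ref{cl:walks} therefore leave at most $(2\theta w(b)+z(b)+o(1))k^{\ell(b)}$ vertices of $V_b$ uncovered.

Cover the $X$-clusters of level $1$ by single vertices. Altogether we have used at most $(\Lambda+\sigma+o(1))k$ pieces avoiding $X$. The number of uncovered vertices in each $U_{X,i}$ is at most
\[ (2\theta W+\eta/2+o(1))k^i\leq\eta k^i. \]
Claim~\ref{cl:robust} now gives $\Lambda+\sigma\geq\lambda-\eps$, which proves Claim~\ref{cl:dual}.

\subsection{Small patterns suffice}

Fix a pattern and a feasible function $y^X$ for each $X\in\X$. We reduce the number of vertices on levels $i=\chi,\dotsc,1$ in turn, without changing the values of these functions. Let $n_i$ be the number of vertices that remain on level $i$.

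The weights on level $i$ enter linearly into the $N$ values. If $i=\chi$, the only other condition involving them is that their sum is $1$. If $i<\chi$, they also enter linearly into the constraints \eqref{eq:feas}, but only for pairs $(X,K)$ in which $K$ has a vertex on level $i+1$. There are at most $sNn_{i+1}$ such pairs.

A non-negative solution of a system of $p$ linear equations can be replaced by one with at most $p$ non-zero entries (Carath\'eodory's theorem). We can therefore change the weights on level $i$, preserving all these linear expressions, so that at most $N+1$ of them are non-zero if $i=\chi$, and at most $N+sNn_{i+1}$ if $i<\chi$. Delete the vertices of weight zero. This preserves confinement and the bound on the independence number, and it can only split components and decrease the maxima in \eqref{eq:feas}.

By induction $n_i\leq(2sN)^{\chi-i+1}$, so at most $2(2sN)^\chi$ vertices remain. There are only finitely many coloured graphs with levels of this size. For each of them, the conditions on $w$, the functions $y^X$ and $\lambda$ form a Boolean combination of polynomial inequalities with integer coefficients. Tarski's effective quantifier elimination for the real numbers \cite{Tar} shows that $\gamma$ is algebraic and computable. This completes the proof of Theorem~\ref{thm:main}.

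\section{Proof of Theorem~\ref{thm:sharp}}

Fix an $r$-colouring of the edges of $K_n$. For a vertex set $U$, let $\tau_i(U)$ be the least number of monochromatic cycles avoiding colour $i$ that cover $U$; the cycles may leave $U$. For $m\geq0$ put
\[ g_i(m)=\max\{\tau_i(U):|U|\leq m\}. \]
Then $\tau_i$ is monotone and subadditive, and $g_i(m)\leq m$. The upper bounds in the theorem follow from the case $J=[r]$, $m=n$ of the next claim.

\begin{claim}\label{cl:product}
There are constants $C_1,\dotsc,C_r$, depending only on $r$, such that for all non-empty $J\subseteq[r]$ and all integers $0\leq m\leq n$,
\[ \prod_{i\in J}\big(g_i(m)-C_{|J|}\big)_+\leq m. \]
\end{claim}

Before proving this, we establish the lower bound in the theorem. Let $k=\lfloor n^{1/r}\rfloor\geq r$. Partition the vertices into sets $V_1,\dotsc,V_r$ with $|V_l|=k^l-k^{l-1}$ for $l<r$; then $|V_r|\geq k^r-k^{r-1}$. For $i\leq j$, give the edges between $V_i$ and $V_j$ colour $i$. Consider a covering by $p$ paths that omits a colour. We show that $p\geq k+r-4$, and so we may assume that $p<2k$.

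Let $p_i$ be the number of paths of colour $i$, where single vertices count as colour $0$. A path of colour $i<l$ has at most $k^i$ vertices in $V_l$, and a path of colour $i>l$ has none. Hence, if colour $l$ is omitted, then
\[ k^l-k^{l-1}\leq p_{l-1}k^{l-1}+pk^{l-2}, \]
which gives $p_{l-1}\geq k-2$. If two colours are omitted, then $p\geq2k-4\geq k+r-4$. Otherwise at least $r-2$ colours other than $l-1$ are present, and again $p\geq k+r-4$.

\subsection{Two covering lemmas}

The first lemma is a variant of the absorption argument in \cite{EGP}. In both lemmas, the two given sets may overlap.

\begin{lemma}\label{lem:absorb}
Let $\beta>0$ and $p=\lceil2/\beta\rceil$. Suppose that $|U|\leq|B|$ and that every vertex of $U$ has at least $\beta|B|$ neighbours in $B$ in colour $c$. Then $U$ can be covered by at most $4p^3$ cycles, each of colour $c$ or a single vertex.
\end{lemma}

\begin{proof}
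If $|B|<2p^2$, use single vertices. Otherwise split $U$ into at most $4p^2$ parts of size at most $|B|/(2p^2)$. On one part $U'$, form an auxiliary graph by joining two vertices if they have at least $|B|/p^2$ common neighbours in $B$ in colour $c$. This graph has no independent set of size $p$, since the neighbourhoods of such a set would cover at least $p\beta|B|-\binom p2|B|/p^2>|B|$ vertices of $B$.

P\'osa's theorem \cite{Pos} states that the vertices of a graph with independence number at most $p$ can be partitioned into at most $p$ cycles, edges and vertices. Apply it to the auxiliary graph. The ends of any auxiliary edge have at least $|U'|$ common neighbours outside $U'$. By inserting distinct common neighbours, we turn each of the resulting cycles and edges into a cycle of colour $c$.
\end{proof}

Given $0<\beta\leq1/100$, let $D_i(B)$ be the set of vertices that send at most $\beta|B|$ edges of colours other than $i$ to $B$. A vertex outside $D_i(B)$ has at least $\beta|B|/r$ neighbours in $B$ in one colour other than $i$. By Lemma~\ref{lem:absorb}, there is $\kappa=\kappa(r,\beta)$ such that
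\begin{equation}\label{eq:restrict}
\tau_i(U\cap D_i(B))\geq\tau_i(U)-\kappa\qquad\text{whenever }|U|\leq|B|.
\end{equation}

\begin{lemma}\label{lem:cover}
Suppose that $A\subseteq D_i(B)$ and $1\leq|A|\leq|B|$. Then there is $R\subseteq B$ such that
\begin{enumerate}[(a)]
\item $B\setminus R$ can be covered by at most $|B|/|A|+1024$ cycles, each of colour $i$ or a single vertex;
\item $|R|\leq3\beta|B|$;
\item if $R\neq\emptyset$, then $|A\cap D_i(R)|\leq0.7|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=|A|$ and $m=|B|$. Let $R$ consist of the vertices of $B$ that send at least $a/3$ edges of colours other than $i$ to $A$. Let $e$ count the pairs in $A\times R$ that form such an edge. Then $|R|a/3\leq e\leq a\beta m$, which gives (b). With $a'=|A\cap D_i(R)|$ we also have $e\leq a'\beta|R|+(a-a')|R|$. If $R\neq\emptyset$, it follows that $(1-\beta)a'\leq2a/3$, which gives (c).

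For (a), single vertices suffice if $a=1$ or $m\leq24$. If $m>24$ and $a\geq m/4$, then each vertex of $B\setminus R$ has at least $2a/3-1\geq a/2$ neighbours in $A$ in colour $i$. Split $B\setminus R$ into four parts of size at most $a$. Lemma~\ref{lem:absorb} covers each part by at most $256$ cycles.

Now suppose that $2\leq a<m/4$, and order $A$ cyclically as $v_1,\dotsc,v_a$. Let $N_j$ be the set of vertices of $B\setminus A$ joined to both $v_j$ and $v_{j+1}$ in colour $i$. This set misses at most $2\beta m$ vertices of $B\setminus A$, so $|N_j|\geq a$. Each vertex of $B'=B\setminus(A\cup R)$ lies in at least $a/3$ of the sets $N_j$.

Put $h=\lceil m/a\rceil$. A subset of $B'$ with more than $2\beta m$ elements meets all $a$ sets $N_j$, and $ha\geq m$. Any other non-empty subset meets at least $a/3$ of them, and $ha/3\geq2\beta m$. By Hall's theorem, we can assign each $b\in B'$ to an index $j$ with $b\in N_j$ so that no index receives more than $h$ vertices.

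For each $l\in[h]$, form the cycle $v_1b_1v_2b_2\dots v_ab_a$, where $b_j$ is the $l$-th vertex assigned to $j$. If there is no such vertex, use any element of $N_j$ that does not otherwise occur in this cycle. These $h$ cycles cover $A\cup B'$.
\end{proof}

\subsection{Proof of Claim~\ref{cl:product}}

We begin with an observation that will be used twice. Suppose that $1\leq m\leq n$ and that a colour $j$ satisfies
\begin{equation}\label{eq:drop}
g_j(m)>2g_j(3\beta m).
\end{equation}
Choose $B$ with $|B|=m$ and $\tau_j(B)=g_j(m)$. For every $i\neq j$ there is a set $A_i$ such that
\begin{equation}\label{eq:sets}
A_i\subseteq D_i(B),\qquad |A_i|\leq m,\qquad \tau_i(A_i)\geq g_i(m)-\kappa,\qquad |A_i|\,g_j(m)\leq2050m.
\end{equation}
Indeed, the first three properties come from \eqref{eq:restrict}. If $A_i\neq\emptyset$, then Lemma~\ref{lem:cover} gives $g_j(m)\leq m/|A_i|+1024+g_j(3\beta m)$, and the fourth follows from \eqref{eq:drop}.

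We first prove the product inequality up to a constant factor.

\begin{claim}\label{cl:crude}
There is $L=L(r)\geq1$ such that $\prod_{i\in J}g_i(m)\leq Lm$ for all non-empty $J\subseteq[r]$ and all integers $0\leq m\leq n$.
\end{claim}

\begin{proof}
Take $\beta=2^{-r}/100$. Put $L_1=1$ and $L_p=\max\{2\kappa,2050\cdot2^r\}L_{p-1}$. We prove the bound $L_pm$ for $|J|=p$, by induction on $p$ and then on $m$. The cases $p=1$ and $m=0$ are trivial.

If $g_i(m)\leq2\kappa$ for some $i\in J$, apply induction to $J\setminus\{i\}$. If no $j\in J$ satisfies \eqref{eq:drop}, then induction on $m$ bounds the product by $2^pL_p\lfloor3\beta m\rfloor\leq L_pm$. Otherwise take such a $j$ and sets as in \eqref{eq:sets}, and let $a$ be the largest size of $A_i$ for $i\in J\setminus\{j\}$. For these $i$ we have $g_i(m)\leq2g_i(a)$. Hence the product is at most $g_j(m)\cdot2^{p-1}L_{p-1}a\leq L_pm$.
\end{proof}

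Now take $\beta=1/(100\cdot2^rL)$ and the corresponding $\kappa$. Choose an integer $T$ with $2050\cdot0.7^T<1/(2^rL)$, and put
\[ C_1=0,\qquad C_p=C_{p-1}+2(rT+1)\kappa+1024+2050\cdot2^rL. \]
We prove Claim~\ref{cl:product} by induction on $p=|J|$, the case $p=1$ being trivial. Write $g_i=g_i(m)$. We may assume that $g_i>C_p$ for all $i\in J$ and that $\prod_{i\in J}g_i>m$.

Some $j\in J$ satisfies \eqref{eq:drop}, since otherwise Claim~\ref{cl:crude} would bound this product by $2^rL\cdot3\beta m<m$. Let $I=J\setminus\{j\}$ and $\Pi=\prod_{i\in I}g_i$. Take $B$ and the sets $A_i$, $i\in I$, as in \eqref{eq:sets}. Then
\[ |A_i|\leq2050m/g_j\leq2050\Pi. \]

We shrink these sets as follows. Choose a largest set $A_i$, and let $R$ be given by Lemma~\ref{lem:cover} for $A_i$ and $B$. If $|R|<|A_i|$, stop. Otherwise replace $A_i$ by $A_i\cap D_i(R)$ and repeat. A replacement multiplies $|A_i|$ by at most $0.7$, and by \eqref{eq:restrict} it decreases $\tau_i(A_i)$ by at most $\kappa$.

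Let $a$ denote the current value of $\max_{i\in I}|A_i|$. As long as at most $rT$ replacements have been made, we have
\begin{equation}\label{eq:keep}
g_i(a)\geq\tau_i(A_i)\geq g_i-(rT+1)\kappa\geq g_i/2\qquad(i\in I).
\end{equation}
In particular the sets are non-empty, and Claim~\ref{cl:crude} gives $a\geq\Pi/(2^rL)$. On the other hand, any $r$ consecutive replacements multiply $a$ by at most $0.7$. After $rT$ replacements we would therefore have $a<\Pi/(2^rL)$. So the process stops earlier, with $|R|<a\leq2050\Pi$ and with \eqref{eq:keep} still valid.

Apply Claim~\ref{cl:crude} to $J$ and $a$. Together with \eqref{eq:keep}, it yields
\[ \tau_j(R)\leq g_j(a)\leq2^rLa/\Pi\leq2050\cdot2^rL. \]
By Lemma~\ref{lem:cover}(a), it follows that $g_j=\tau_j(B)\leq m/a+C_p$. Moreover, \eqref{eq:keep} gives $g_i-C_p\leq g_i(a)-C_{p-1}$ for $i\in I$. By the induction hypothesis,
\[ \prod_{i\in J}(g_i-C_p)\leq\frac ma\prod_{i\in I}\big(g_i(a)-C_{p-1}\big)\leq\frac ma\cdot a=m. \]
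This proves Claim~\ref{cl:product} and Theorem~\ref{thm:sharp}.

\section{Proofs of Propositions~\ref{prop:values} and \ref{prop:odd}}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Let $s=r-1$ and $r=\alpha\chi$, and put $\lambda=\alpha^{-1/\chi}$. Take $\alpha$ disjoint cliques, each with one vertex of weight $\lambda^i$ on every level $i$. Give the $r$ vertices distinct colours, and give each edge the colour of its lower end. If $u$ has colour $c$, then the function equal to $\lambda^{1-\ell(u)}$ at $u$ and zero elsewhere is $\{c\}$-feasible with value $\lambda$. Thus $\gamma\geq\alpha^{-1/\chi}$.

Conversely, suppose that a pattern has $\{c\}$-feasible functions $y^c$ of value at least $\lambda>0$ for all colours $c$. Each colour then has a confined vertex. Vertices on the same level that are confined to different colours are distinct and non-adjacent, so at most $\alpha$ colours have confined vertices on any one level. Since $r=\alpha\chi$, each level has exactly $\alpha$ such colours, and the set $S_c$ of $\{c\}$-confined vertices lies on a single level.

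Let $w_i$ be the least total weight of a set $S_c$ on level $i$. Then $w_1\geq\lambda$. A vertex $b\in S_c$ on level $i+1$ is adjacent to all of some $S_{c'}$ on level $i$, as otherwise there is an independent set of size $\alpha+1$. These edges have colour $c'\neq c$, so \eqref{eq:feas} gives $y^c(b)\leq1/w_i$. Hence $w_{i+1}\geq\lambda w_i$, and $1\geq\alpha w_\chi\geq\alpha\lambda^\chi$, as required.

Now let $(r,s,\alpha)=(5,3,1)$, so that $\chi=3$. Take the complete graph on the following vertices.
\begin{itemize}
\item Level $1$: the six ordered pairs of distinct elements of $[3]$, each of weight $1/2$.
\item Level $2$: for each $z\in[3]$, the pair $(z,4)$ of weight $3/8$ and the pair $(4,z)$ of weight $1/8$.
\item Level $3$: the single vertex $(5)$, of weight $3/8$.
\end{itemize}
Colour each vertex by its first entry. Colour an edge by a common entry of its ends if there is one, and otherwise by the first entry of its lower end. A vertex is then $X$-confined whenever all its entries are in $X$.

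If $5\in X$, let $y=8/3$ on the top vertex. Otherwise consider the two vertices with entry set $X$, and let $y=1$ on them if $X\subseteq[3]$ and $y=2$ if $4\in X$. Set $y=0$ elsewhere. Each of these functions satisfies \eqref{eq:feas} and has value $1$. With $\lambda=(8/3)^{1/3}$, multiply the weights on level $i$ by $\lambda^i$ and the functions on level $i$ by $\lambda^{1-i}$. This gives a pattern with feasible functions of value $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Partition the vertices equitably into $V_1,\dotsc,V_r$, and give the edges inside $V_i$ colour $i$. Between $V_i$ and $V_j$ use colour $i-1$ if $2\leq i<j$, colour $r$ if $1=i<j<r$, and colour $r-1$ if $(i,j)=(1,r)$. Each colour class $c$ is the vertex-disjoint union of the clique on $V_c$ and a bipartite graph. Every odd cycle of colour $c$ therefore lies in $V_c$, and a covering that omits colour $c$ must cover $V_c$ by single vertices.

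For the second assertion, recall that the $r$-colour Ramsey number of an odd cycle is linear in its length \cite{BE}. So we can repeatedly cover a constant fraction of the remaining vertices by one piece.
\end{proof}

\end{document}
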